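\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short proof of weak analytic hyperbolicity for generic hypersurfaces in $\PP^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Rousseau's theorem that no entire curve is Zariski dense in a generic hypersurface of $\PP^4_{\C}$ of degree at least $593$. The proof uses jets of the affine cone and a count of monomials. It works from degree $590$ on.
\begin{center}
\textbf{R\'esum\'e}
\end{center}
Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Rousseau selon lequel aucune courbe enti\`ere n'est Zariski-dense dans une hypersurface g\'en\'erique de $\PP^4_{\C}$ de degr\'e au moins $593$. Elle repose sur les jets du c\^one affine et sur un d\'ecompte de mon\^omes. Elle vaut d\`es le degr\'e $590$.
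\end{abstract}

\section{Introduction}

Kobayashi's conjecture predicts that a generic projective hypersurface of large degree contains no nonconstant entire curve. For threefolds, Rousseau \cite{Rou07} proved the following statement in degrees $d\geq 593$. Our purpose is to give a short proof of it.

\begin{theorem}\label{main}
For every $d\geq 590$ there is a nonempty Zariski open set of hypersurfaces $X\subset\PP^4_{\C}$ of degree $d$ such that the image of each holomorphic map $\C\to X$ lies in a proper subvariety of $X$.
\end{theorem}

Rousseau's proof rests on the decomposition of invariant $3$-jet differentials into Schur bundles and a Riemann--Roch computation \cite{Rou06a}, on a bound for $h^2$ of these bundles \cite{Rou06b}, and on vector fields obtained by solving large linear systems. Diverio and Trapani \cite{DT} built on it to obtain hyperbolicity for $d\geq 593$. In arbitrary dimension $n$, Diverio, Merker and Rousseau \cite{DMR} used Morse inequalities to confine all nonconstant entire curves to a single subvariety, and Brotbek \cite{Bro17} proved hyperbolicity. Polynomial degree bounds are due to B\'erczi and Kirwan \cite{BK}. The simplest version of the Morse argument that we know is Cadorel's \cite{Cad}. It uses Segre classes of weighted projective bundles and the vector fields of Merker and Darondeau \cite{Mer,Dar}, and its bound $d>\frac{153}{4}n^5$ exceeds $9000$ for $n=3$. The recent sharp bounds of Guo, Hou and Xie \cite{GHX} concern almost every hypersurface of large dimension.

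We keep the plan of \cite{Rou07}: find one jet differential of very negative degree, then differentiate it in the universal family. This plan is due to Siu \cite{Siu}, after Clemens, Ein and Voisin (see \cite{Voi}), and the bound on the number of derivatives comes from P\u aun \cite{Pau}. What changes is the proof of each step. We work with jets of the affine cone and impose no invariance, either under reparametrization or under multiplication of a curve by a function. Homogeneous coordinates were used in a similar spirit for symmetric differentials by Brotbek \cite{Bro16}.

In Section 2 we obtain all the vector fields from the linear group and Cramer's rule. In Section 3 we prove the vanishing theorem for our jet differentials. We then filter their bundle by monomials; the graded pieces turn out to be line bundles on complete intersections. In Section 4 we count the monomials and conclude. The only numerical condition is
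\[
d-1>7\cdot 14\cdot(1+2+3)=588 .
\]
No result from the papers above is used. We need only textbook facts on one complex variable and on coherent cohomology.

\section{Vector fields}

Let $S_d$ be the space of forms of degree $d\geq 2$ in $Y=(Y_0,\dots,Y_4)$. For $F\in S_d$ put $F_i=\partial F/\partial Y_i$ and $X_F=\{F=0\}\subset\PP^4$. Let $U_0\subset S_d$ be the set of $F$ such that $X_F$ is a smooth hypersurface and $\{F=F_1=F_2=F_3=0\}\subset\PP^4$ is finite. It is Zariski open and contains $\sum Y_i^d$.

A \emph{jet} is a quadruple $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$ of vectors $\xi_j=(\xi_{j,0},\dots,\xi_{j,4})\in\C^5$ with $\xi_0\neq0$. It is \emph{nondegenerate} if the four vectors are linearly independent. We write $\xi(t)=\sum\xi_jt^j$ and set
\[
J=\{(F,\xi)\ :\ F\in U_0,\ \ F(\xi(t))\equiv 0 \bmod t^4\}.
\]
Thus $J$ is defined by the coefficients $\Phi_0,\dots,\Phi_3$ of $1,t,t^2,t^3$ in $F(\xi(t))$. We have $\Phi_0=F(\xi_0)$ and, for $j=1,2,3$,
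\begin{equation}\label{phi}
\Phi_j=\sum_{i=0}^4F_i(\xi_0)\,\xi_{j,i}+(\text{a polynomial in }F,\xi_0,\dots,\xi_{j-1}).
\end{equation}
Where $F_i(\xi_0)\neq0$, these three equations can be solved successively for $\xi_{1,i},\xi_{2,i},\xi_{3,i}$. Hence $J$ is smooth, and its fibre over $(F,\xi_0)$ is $\C^{12}$, with the remaining components of $\xi_1,\xi_2,\xi_3$ as coordinates.

A function $Q$ has \emph{degree} $k$ if $Q(F,\lambda\xi)=\lambda^kQ(F,\xi)$ for all $\lambda\in\C^*$. A vector field has degree $k$ if it raises the degree of homogeneous functions by $k$.

\begin{proposition}\label{fields}
If $(F,\eta)\in J$ and $\eta$ is nondegenerate, then $T_{(F,\eta)}J$ is spanned by the values of regular vector fields on $J$ of degrees $0$, $4$ and $6$.
\end{proposition}

\begin{proof}
For a $5\times5$ matrix $A$, the flow $(F\circ e^{-sA},e^{sA}\xi)$ leaves $F(\xi(t))$ unchanged, so its generator is a vector field on $J$, of degree $0$. As $\eta$ is nondegenerate, the vectors $A\eta_0,\dots,A\eta_3$ can be prescribed at will. It remains to obtain the tangent vectors $(G,0)$, where $G\in S_d$ and $G(\eta(t))\equiv0\bmod t^4$.

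Fix a vector $w$ completing $\eta_0,\dots,\eta_3$ to a basis. For a variable jet $\xi$ let $\Delta=\det(\xi_0,\xi_1,\xi_2,\xi_3,w)$, with columns numbered from $0$ to $4$. Let $\ell_i(Y)$ be the same determinant with column $i$ replaced by $Y$. Then
\[
\ell_i(\xi(t))=\Delta\,t^i\quad(0\leq i\leq3),\qquad \ell_4(\xi(t))=0 .
\]
So, for every $\xi$, the form $\ell_4$ and the quadrics
\[
q_{ij}=\begin{cases}\ell_i\ell_j-\ell_0\ell_{i+j}&\text{if }i+j\leq3,\\ \ell_i\ell_j&\text{if }i+j\geq4,\end{cases}
\qquad 1\leq i\leq j\leq3,
\]
vanish on $\xi(t)$ modulo $t^4$. With respect to $\xi$, the form $\ell_4$ has degree $4$ and each $q_{ij}$ has degree $6$. For fixed $H\in S_{d-1}$ and $H_{ij}\in S_{d-2}$, the vector fields $(H\ell_4,0)$ and $(H_{ij}q_{ij},0)$ are therefore tangent to $J$, of degrees $4$ and $6$.

Now take $\xi=\eta$, so that $\Delta\neq0$ and $\ell_0,\dots,\ell_4$ are coordinates on $\C^5$. Modulo $\ell_4$ and the $q_{ij}$, each monomial in these coordinates reduces to $0$ or to a monomial in $\ell_0,\dots,\ell_3$ with at most one factor other than $\ell_0$. Hence we can write
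\[
G=H\ell_4+\sum H_{ij}q_{ij}+\ell_0^{d-1}(c_0\ell_0+\dots+c_3\ell_3),\qquad c_i\in\C.
\]
Substituting $\eta(t)$ gives $\Delta^d\sum c_it^i\equiv0\bmod t^4$, so all $c_i$ vanish.
\end{proof}

\section{Jet differentials}

Fix $F\in U_0$. Let $X=X_F$, and let $J_F$ be the fibre of $J$ over $F$. By a \emph{jet differential of degree $k$} we mean a regular function of degree $k$ on $J_F$. Locally in $\xi_0$, it is a polynomial in $\xi_1,\xi_2,\xi_3$ whose coefficients are regular functions of $\xi_0$.

Every entire curve in $X$ has the form $[f]$, with $f:\C\to\C^5\setminus\{0\}$ holomorphic and $F(f)=0$. We write
\[
j_tf=\bigl(f(t),\,f'(t),\,f''(t)/2,\,f'''(t)/6\bigr)\in J_F .
\]
The next statement is a variant of the vanishing theorem of Green--Griffiths, Siu--Yeung and Demailly \cite{GG,SY,Dem}. Since our jet differentials need not descend to the jets of $X$, we prove it. The tools are classical: normalization by a Poisson integral, and Borel's growth argument.

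\begin{proposition}\label{vanish}
Let $Q$ be a jet differential of degree $-b<0$ and $[f]$ a nonconstant entire curve in $X$. Then $Q(j_tf)=0$ for all $t$.
\end{proposition}

\begin{proof}
Suppose not. After a translation, $Q(j_0f)\neq0$. We first arrange that, for some $c\neq0$,
\begin{equation}\label{lift}
Q\bigl(j_0(e^{-h}f)\bigr)=c\,e^{bh(0)}\quad\text{for every holomorphic germ $h$ at $0$.}
\end{equation}
The additive group $\C^3$ acts on $J_F$ by $(s\cdot\xi)(t)=e^{s_1t+s_2t^2+s_3t^3}\xi(t)\bmod t^4$. Expand $Q(s\cdot\xi)=\sum_\alpha Q_\alpha(\xi)s^\alpha$. The sum is finite, and each $Q_\alpha$ is a jet differential of degree $-b$. Choose $\alpha$ with $c:=Q_\alpha(j_0f)\neq0$ and $|\alpha|$ maximal. Translation does not change the coefficients of top degree of a polynomial, so $Q_\alpha(s\cdot j_0f)=c$ for all $s$. Replacing $Q$ by $Q_\alpha$ gives \eqref{lift}.

The set $\{F(\xi_0)=0,\ \|\xi_0\|=1\}$ is compact and $Q$ is homogeneous. Hence there are constants $C,M\geq1$ such that, on $J_F$,
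\begin{equation}\label{bound}
|Q(\xi)|\leq C\,\|\xi_0\|^{-b-M}\max_{0\leq j\leq 3}\|\xi_j\|^{M}.
\end{equation}

Let $T(r)$ be the mean of the subharmonic function $\log\|f\|$ on $|t|=r$. It is finite and nondecreasing. It tends to $+\infty$, by Jensen's formula applied to $\ell\circ f$, where $\ell$ is a linear form with $\ell(f(0))=0$ and $\ell\circ f\not\equiv0$.

Let $0<r<R\leq r+1$. Choose $h$ holomorphic on $|t|<R$ whose real part is the Poisson integral of $\log\|f\|$ over $|t|=R$, and put $g=e^{-h}f$. Then $\operatorname{Re}h(0)=T(R)$, and the mean of $\log\|g\|$ on $|t|=r$ is $T(r)-T(R)$. By subharmonicity $\|g\|\leq1$, so Cauchy's inequalities bound the four vectors of $j_tg$ by $(R-r)^{-3}$ when $|t|=r$. Apply the sub-mean value inequality to $\log|Q(j_tg)|$ on this circle. By \eqref{lift} and \eqref{bound} we get
\[
b\,T(R)\leq(b+M)\bigl(T(R)-T(r)\bigr)+3M\log\frac1{R-r}+\log\frac C{|c|}.
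\]
For large $r$ take $R=r+e^{-bT(r)/6M}$. Since $T(R)\geq T(r)$, this yields
\[
(b+M)\bigl(T(R)-T(r)\bigr)\geq\frac b2\,T(r)-\log\frac C{|c|}.
\]
So there is $r_0$, with $T(r_0)\geq 0$, such that $T(R)\geq T(r)+1$ whenever $r\geq r_0$. Iterating $r\mapsto R$ gives radii $r_n$ with $T(r_n)\geq n$ and $r_{n+1}-r_n\leq e^{-bn/6M}$. The $r_n$ are bounded while $T(r_n)\to\infty$, a contradiction.
\end{proof}

We turn to the structure of jet differentials. Give $\xi_{j,i}$ the \emph{weight} $j$. From now on a \emph{monomial} is a monomial $\mu$ in the $15$ components of $\xi_1,\xi_2,\xi_3$. Its degree $|\mu|$ is at most its weight. Given integers $m,a>0$, put
\[
E_F=\Bigl(\ \bigoplus_{\mu\text{ of weight }m}\OO_X(-a-|\mu|)\,\mu\Bigr)\Big/\mathcal R,
\]
where $\mathcal R$ is the subsheaf of elements that are locally of the form $g_1\Phi_1+g_2\Phi_2+g_3\Phi_3$, with $g_j$ of weight $m-j$ and degree $-a-d$. Here sections of $\OO_X(k)$ are viewed as functions of $\xi_0$ of degree $k$. The global sections of $E_F$ are the jet differentials of degree $-a$ and weight $m$. By \eqref{phi}, $E_F$ is a vector bundle: near a point where $F_i\neq0$, the monomials of weight $m$ not involving $\xi_{1,i},\xi_{2,i},\xi_{3,i}$ give a basis.

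We single out the three variables $u_j=\xi_{j,j}$, $j=1,2,3$. To a monomial $\mu$ we attach the set $I(\mu)=\{j: u_j\text{ divides }\mu\}$ and the scheme
\[
W_\mu=\{F=0,\ F_j=0\text{ for }j\in I(\mu)\}\subset\PP^4 .
\]
By the definition of $U_0$, it is a complete intersection of dimension $3-|I(\mu)|$.

\begin{proposition}\label{filt}
The sheaf $E_F$ has a filtration whose graded pieces are the sheaves $\OO_{W_\mu}(-a-|\mu|)$, one for each monomial $\mu$ of weight $m$.
\end{proposition}

\begin{proof}
Order the monomials lexicographically, with $u_3>u_2>u_1$ ahead of the other variables. By \eqref{phi}, the leading term of $\Phi_j$ is $F_ju_j$. Filter $E_F$ by the images of the partial sums over the monomials $\leq\mu$. The piece of index $\mu$ is the quotient of $\OO_X(-a-|\mu|)$ by the coefficients of $\mu$ in those elements of $\mathcal R$ that contain no monomial $>\mu$. We must show that these coefficients form the ideal generated by the $F_j$, $j\in I(\mu)$. We work in the local ring of a point of $X$ and trivialize $\OO_X(1)$ there.

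Each such $F_j$ occurs, thanks to $(\mu/u_j)\Phi_j$. The converse is Buchberger's argument. Let $\rho=\sum g_j\Phi_j\neq0$ contain no monomial $>\mu$. Let $\nu$ be the largest monomial occurring in one of the $g_ju_j$, and choose the $g_j$ so that $\nu$ is minimal. If $c_j$ is the coefficient of $\nu$ in $g_ju_j$, the coefficient of $\nu$ in $\rho$ is $\sum_{j\in I(\nu)}c_jF_j$, and no larger monomial occurs in $\rho$. So we are done if $\nu\leq\mu$.

If $\nu>\mu$, then $\sum_{j\in I(\nu)}c_jF_j=0$. The family $(F_j)_{j\in I(\nu)}$ either contains a unit or is a regular sequence, so it has only the Koszul relations. Thus $c_j=\sum_i b_{ij}F_i$ with $b_{ij}=-b_{ji}$, all indices being in $I(\nu)$. For $j\in I(\nu)$ replace $g_j$ by
\[
g_j-\sum_{i\in I(\nu)\setminus\{j\}}b_{ij}\,\frac{\nu}{u_iu_j}\,\Phi_i .
\]
By skew-symmetry $\rho$ is unchanged, while $\nu$ decreases. This contradicts minimality.
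\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{count}
Let $d\geq590$ and $a=6m+1$. If $m$ is large enough in terms of $d$, then $H^0(X_F,E_F)\neq0$ for every $F\in U_0$.
\end{lemma}

\begin{proof}
Write $\delta=h^0-h^1$. For an exact sequence $0\to A\to B\to B/A\to0$ of coherent sheaves, the cohomology sequence gives $\delta(B)\geq\delta(A)+\delta(B/A)$. (This remark is also used in \cite{Cad}, for another filtration.) By Proposition \ref{filt},
\[
h^0(E_F)\geq\sum_\mu\delta_\mu,\qquad \delta_\mu=\delta\bigl(\OO_{W_\mu}(-a-|\mu|)\bigr).
\]
There are three cases.
\begin{itemize}
\item If $|I(\mu)|\leq1$, then $\delta_\mu=0$. Indeed, on a complete intersection $W$ one has $H^i(W,\OO_W(-k))=0$ for $k>0$ and $i<\dim W$ \cite[Ex.~III.5.5]{Har}.
\item If $|I(\mu)|=2$, then $W_\mu$ is a curve of degree $d(d-1)^2$ and $\delta_\mu$ is a value of its Hilbert polynomial. Since $a+|\mu|\leq7m+1$,
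\[
\delta_\mu=\chi(\OO_{W_\mu})-d(d-1)^2(a+|\mu|)\geq-7d(d-1)^2m-C_d,
\]
where $C_d>0$ depends only on $d$.
\item If $|I(\mu)|=3$, then $W_\mu$ is finite and $\delta_\mu=d(d-1)^3$ by B\'ezout's theorem.
\end{itemize}

In $s$ variables of weights $w_1=1,w_2,\dots,w_s$, the monomials of weight $m$ correspond to the lattice points of the simplex $x_i\geq0$, $\sum_{i\geq2}w_ix_i\leq m$. Their number is therefore asymptotic to $m^{s-1}/\bigl((s-1)!\,w_1\cdots w_s\bigr)$. So the number $N$ of all our monomials of weight $m$, and the number $N_j$ of those not divisible by $u_j$, satisfy
\[
N\sim\frac{m^{14}}{14!\,6^5},\qquad N_j\sim\frac{j\,m^{13}}{13!\,6^5},\qquad N':=N_1+N_2+N_3\sim\frac{84}{m}\,N .
\]
At most $N'$ monomials fall under the first two cases. Hence
\begin{align*}
h^0(E_F)&\geq d(d-1)^3(N-N')-\bigl(7d(d-1)^2m+C_d\bigr)N'\\
&=d(d-1)^2N\,\bigl(d-1-588+o(1)\bigr),
\end{align*}
which is positive for large $m$.
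\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ and $a=6m+1$ as in Lemma \ref{count}. The formula defining $E_F$ also defines a vector bundle $E$ on the universal hypersurface $\pi:\mathcal X\to U_0$, with restriction $E_F$ to $X_F$. By semicontinuity, $h^0(E_F)$ is constant on a nonempty affine open set $U\subset U_0$. By Grauert's theorem \cite[III.12.8--9]{Har}, every section on a fibre over $U$ then extends to $\pi^{-1}(U)$. Extend a nonzero one to a section $P$. Since $\pi$ is open, we may shrink $U$ so that the restriction $P_F$ is nonzero for every $F\in U$. Then the zero set $Z_F$ of the section $P_F$ is a proper algebraic subset of $X_F$. We regard $P$ as a regular function, of degree $-a$ and weight $m$, on the part of $J$ lying over $U$.

Let $F\in U$, and suppose that an entire curve $[f]$ in $X_F$ lies neither in $Z_F$ nor in a hyperplane. The Wronskian of the five components of $f$ is not identically zero. So we can choose $t$ such that $j_tf$ is nondegenerate and $[f(t)]\notin Z_F$. Put $z=(F,j_tf)\in J$.

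On the fibre $\C^{12}$ of $J$ over $(F,f(t))$, the function $P$ is a nonzero polynomial of weight $m$, hence of ordinary degree at most $m$. Its order of vanishing at $z$ on this fibre is thus at most $m$, and so is its order $p$ at $z$ on $J$. For vector fields $V_1,\dots,V_p$, the number $(V_1\cdots V_pP)(z)$ is the value at $V_1(z),\dots,V_p(z)$ of the $p$-th differential of $P$, a nonzero multilinear form on $T_zJ$. By Proposition \ref{fields} we can therefore choose regular fields $V_i$ of degree at most $6$ such that
\[
Q=V_1\cdots V_pP\quad\text{satisfies}\quad Q(z)\neq0
\]
(if $p=0$, take $Q=P$). The restriction of $Q$ to $J_F$ is a jet differential of degree at most $6p-a\leq-1$. This contradicts Proposition \ref{vanish}.

Hence every entire curve in $X_F$ lies in $Z_F$ or in a hyperplane section.
\end{proof}

\begin{remark}
\emph{The same proof applies to hypersurfaces of $\PP^{n+1}$, with jets of order $n$ and the partial derivatives $F_1,\dots,F_n$. The vector fields have degree at most $2n$, one takes $a=2nm+1$, and the monomials have $n(n+2)$ variables. The factors $7$, $14$ and $1+2+3$ change accordingly, and the conclusion of Theorem \ref{main} holds as soon as}
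\[
d-1>(2n+1)\,(n^2+2n-1)\,\frac{n(n+1)}2 .
\]
\end{remark}

\end{document}
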